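\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amssymb}
\newcommand{\RR}{{\bf R}}
\newcommand{\ZZ}{{\bf Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\curl}{{\rm curl}\,}
\newcommand{\st}{{\rm st}}
\newcommand{\LL}{{\cal L}}
\newcommand{\EE}{{\cal E}}
\newcommand{\BB}{{\cal B}}
\newcommand{\VV}{{\cal V}}
\newcommand{\NN}{{\cal N}}
\newcommand{\FF}{{\cal F}}
\newcommand{\SSS}{{\cal S}}
\newcommand{\DD}{{\cal D}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\Pf}{\noindent {\it Proof: \ }}
\newcommand{\QED}{\hfill$\diamondsuit$\medskip}
\newcommand{\Step}[1]{\medskip\noindent{\bf Step #1:}\ }
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\title{Ground states of the Lawrence--Doniach energy\\
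in a weak parallel field:\\
commensurate lattices and first-order transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the ground states of an infinite layered superconductor in a weak field parallel to the layers, for the Lawrence--Doniach energy in the London limit without screening. At every sufficiently small field, the configurations of least energy among all periodic ones, with any period and any number of vortices per period, are Bravais lattices of Josephson vortices. Each is a slightly strained triangular lattice, selected by an integer of the form $k^2+kl+l^2$ close to the inverse of the normalized field. We also prove that the magnetization has infinitely many jumps, accumulating at zero field. The proof reduces the energy to a function of the vortex positions, uniformly in their number, and uses the recently constructed sharp Gaussian minorants for the triangular lattice.
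\end{abstract}

\section{Introduction}

The model of Lawrence and Doniach \cite{LD} describes a layered superconductor as a stack of superconducting planes coupled by the Josephson effect. A field parallel to the planes enters as Josephson vortices, which slide freely along the gaps but cannot sit in a plane. The vortices repel each other and would like to form a triangular lattice. For almost every value of the field, however, no triangular lattice of the right density has all of its points in the gaps. This paper determines how the conflict is resolved when the field is weak.

We keep the geometry of Alama, Berlinsky, \& Bronsard \cite{ABB1}: the planes have spacing $p$, the field $H$ points along the $y$-axis, and nothing depends on $y$. Let $\la_J$ be the Josephson penetration depth and $r=2/(\la_J\kappa p)^2$ the coupling parameter. If $x$ is measured in units of $\la_Jp$, their free energy is a multiple of
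$$
\sum_n\int\Big[\,|(\partial_x-iA_x)\psi_n|^2+|\psi_{n+1}-\psi_ne^{i\int A_z}|^2+\frac{(1-|\psi_n|^2)^2}{r}+\frac{(b_n-q)^2}{p^2}\Big]dx ,
$$
where $q=\la_Jp^2H$ and $b_n$ is the local field in the $n$th gap, in the same units. In the most anisotropic cuprates both $r$ and $p$ are very small. It is then customary to set $|\psi_n|=1$ and $b_n=q$ (see \cite{KD}). With $\psi_n=e^{i\phi_n}$, this leaves
\be\label{E}
E=\sum_n\int\big[(\phi_n')^2+2(1-\cos\Phi_n)\big]dx,\qquad \Phi_n=\phi_{n+1}-\phi_n+qx .
\ee
This is the energy we study. Its only parameter is the field $q$.

\smallskip

For large $q$ the vortex cores overlap, and one expects the staggered lattice of Bulaevski\u\i\ \& Clem \cite{BC}. For small $q$ the predicted picture is more intricate. Ivlev, Kopnin, \& Pokrovsky \cite{IKP} found that lattices aligned with the planes become unstable to shear, and Levitov \cite{Le} described a hierarchy of sheared lattices. Koshelev \cite{Ko} compared their energies and concluded that the ground state jumps between aligned and rotated lattices, more and more often as the field decreases. These works take for granted that the vortices form a Bravais lattice.

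The rigorous results of \cite{ABB1,ABB2} identify the minimizers on a fixed domain or period cell, in a limit where $q\to\infty$. For dilute vortices, Alama, Bronsard, \& Sandier studied the core of an isolated vortex \cite{ABS1} and the leading order of the energy \cite{ABS2}. In the isotropic Ginzburg--Landau model the arrangement of the vortices is governed by the Coulomb energy of Sandier \& Serfaty \cite{SS}, and proofs that the triangular lattice minimizes this energy have appeared this year \cite{OA1,MS}. Muratov \& Simon \cite{MS} also announce that the lattice survives a deformation of the period cell, of a size which depends on the number of points. In our problem the triangular lattice is not admissible, many strained lattices compete with nearly equal energies, and the number of vortices is unbounded.

\medskip

Our result is Theorem~\ref{main}. Put
$$\nu=\sqrt3\,\pi/q ,$$
and call an integer {\it Loeschian} if it has the form $k^2+kl+l^2$. A triangular lattice fits into the gaps exactly when $\nu$ is Loeschian. We prove that for {\it every} small $q$, each ground state of (\ref{E}) is a Bravais lattice with one vortex per cell. If the sides of its elementary triangle cross $k$, $l$ and $k+l$ planes, then $k^2+kl+l^2$ is as close to $\nu$ as a Loeschian number can be, up to an error $O(\log\nu)$. Between $\nu$ and $2\nu$ the derivative of the ground state energy jumps at least $c\,\nu(\log\nu)^{-3/2}$ times.

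The reason is partly arithmetic. Let $1/\eps$ be the distance between vortices, counted in planes. A crystal can relieve its misfit by letting its rows step from one gap to the next, and a step costs about $\eps^2$ per vortex. But there is always a Loeschian number within $O(\nu^{1/4})$ of $\nu$, so a uniform strain of size $\eps^{3/2}$ already makes the lattice fit. This costs only $\eps^3$ per vortex, and steps never pay.

To make this exact we need errors which are bounded by the deviation from a lattice, and not by the volume. In section~2 we show that the isolated vortex is unique and nondegenerate. We adapt an energy argument of Sandier \cite{Sa} and the nodal domain argument of Bauman, Carlson, \& Phillips \cite{BCP}, and use the sliding method as in \cite{AAC}. Section~3 separates the vortices, in the spirit of an argument of Lieb (see \cite{RS}), and reduces $E$ to a function of their positions. In section~4 we localize the Fourier bound of Cohn \& Kumar \cite{CK}, which applies to the logarithm through the heat kernel as in \cite{PS}. Forces between distant points are expressed through nearest-neighbor bonds, an idea we take from Theil \cite{Th}. The estimate of the nonlinear terms is postponed to section~5.

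\smallskip

We use one deep result without proof, the existence of sharp Gaussian minorants (Theorem~\ref{OA}). It comes from the recent computer-assisted preprints \cite{OA1,OA2}. Our threshold for $q$ is not explicit, and we do not treat the corrections to (\ref{E}) for positive $r$ and $p$.

\subsection{Variational setting}

We place the $n$th gap at height $n$ and write $\xi=(x,n)\in\RR\times\ZZ$ and $\jb\xi=1+|\xi|$. Integrals and $L^2$ norms on $\RR\times\ZZ$ refer to $\sum_n\int dx$. With $D^\pm$ the forward and backward differences in $n$, we set
$$
\nabla\zeta=(\zeta',D^+\zeta),\quad \nabla^\perp\sigma=(-D^-\sigma,\sigma'),\quad \curl w=w_2'-D^+w_1,\quad \LL=\partial_x^2+D^+D^- .
$$
A configuration is described by the observables $V_n=\phi_n'$ and $e^{i\Phi_n}$, which are related by $\Phi'=D^+V+q$. Let $J\in(-\pi,\pi]$ be congruent to $\Phi$ modulo $2\pi$, and $W=(V,J)$. A {\it vortex} is a point $\xi_j$ at which $\Phi$ crosses $\pi+2\pi\ZZ$. Its degree is $d_j=1$ if $\Phi$ increases there, and $d_j=-1$ otherwise. Thus $\curl W=q-2\pi\sum d_j\delta_{\xi_j}$.

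A configuration is {\it periodic} if its observables are invariant under a lattice $\Gamma\subset\RR\times\ZZ$. Then $N=q|\Gamma|/2\pi$ is an integer, and we compute $E$ and all norms over one cell. Let $\EE(q)$ be the infimum of $E/|\Gamma|$ over all $\Gamma$ and all $\Gamma$-periodic configurations. A {\it ground state} is a periodic configuration which attains it.

For fixed $\Gamma$ a minimizer exists by the direct method. It may be varied by any periodic curl-free field, so there is a periodic $\sigma$ with
\be\label{EL}
(V,\sin\Phi)=\nabla^\perp\sigma,\qquad\mbox{and hence}\qquad \Phi''+D^+D^-\sin\Phi=0 .
\ee
We have $|V'|\le2$, and comparison on a unit interval then gives $|V|\le C$. The second equation is an analytic differential equation in $\ell^\infty$, so $\Phi$ is analytic in $x$. With $T(t)=t-\sin t$,
\be\label{London}
-\LL\sigma=2\pi\sum d_j\delta_{\xi_j}-q+T(J)' .
\ee
Apart from periodicity, the same holds for {\it local minimizers}, that is, configurations whose energy cannot be lowered by changing the $\psi_n$ on a bounded set.

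We need the Green function of $\LL$ and its short-range part. Fourier transforms are taken with the kernel $e^{-ik\cdot\xi}$, and $-\LL$ has the symbol $\ell(k)=k_1^2+4\sin^2(k_2/2)$. Fix $\theta\in C_c^\infty([0,1))$ with $0\le\theta\le1=\theta(0)$, and let $K(t)=(1-\theta(t))/t$. For small $\eps$ define $\Theta=\theta(-\LL/\eps^2)$, and define $g_\eps$ on $\RR\times\ZZ$ and $G$ on $\RR^2$ by
$$
\hat g_\eps(k)=2\pi\eps^{-2}K(\ell(k)/\eps^2),\qquad \hat G(k)=2\pi K(|k|^2).
$$
The function $G$ is radial and rapidly decreasing, and $G+\log|y|$ is smooth.

\begin{lem}\label{green}
There is a solution $g$ of $-\LL g=2\pi\delta_0$, and a function $G_2$ of the form $\partial_{y_2}^4(\mbox{radial})$, with the following properties. The functions $g$ and $g_\eps$ are uniformly Lipschitz. For $|\xi|\ge C$, $y=\eps\xi$, $0\le j\le4$ and any $M$,
\begin{gather*}
\partial_x^j(g+\log|\xi|)=O(|\xi|^{-2-j}),\qquad \nabla^jG_2=O(|y|^{-2-j}\jb y^{-M}),\\
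\partial_{y_1}^j\big[g_\eps(y/\eps)-G(y)-\eps^2G_2(y)\big]=O(\eps^4|y|^{-4-j}\jb y^{-M}).
\end{gather*}
\end{lem}

\Pf Split the symbols with a smooth cutoff $\chi(\ell)$, equal to $1$ for $\ell\le\frac12$ and to $0$ for $\ell\ge1$. From the high-frequency part $(1-\chi)/\ell$ subtract $\sum_{i=0}^3(1+k_1^2-\ell)^i(1+k_1^2)^{-i-1}$. The transform of this sum vanishes for $|n|>3$ and decays exponentially in $x$, and the remainder is $O(\jb{k_1}^{-10})$ with all its derivatives. So this part contributes a Lipschitz function which decays rapidly, together with four $x$-derivatives.

After the substitution $k\to\eps k$, the low-frequency part of $\eps^2\hat g_\eps$ differs from $2\pi K(|k|^2)-\frac\pi6\eps^2k_2^4K'(|k|^2)$ by a function whose derivatives of order $i$ are $O(\eps^4\jb k^{2-i})$. The usual kernel estimates for symbols of orders $0$ and $2$ give the claims on $G_2$ and $g_\eps$. For $g$ we use that the derivatives of order $i$ of $\chi/\ell-|k|^{-2}$ are $O(|k|^{-i})$. Both low-frequency parts are $O(|k|^{-2})$, which gives the Lipschitz bounds. \QED

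We call $\Gamma$ {\it round} if its nonzero vectors have length at least $\frac12|\Gamma|^{1/2}$. Every lattice has a round sublattice. For a large round $\Gamma$ and $\eps=|\Gamma|^{-1/2}$, the sum $g_\Gamma=\sum_{\gamma\in\Gamma}g_\eps(\cdot-\gamma)$ is a periodic Green function. Therefore
\be\label{gGamma}
g_\Gamma(0)-g_\Gamma(\xi)\le\log\jb\xi+C ,
\ee
with an absolute constant $C$.

\begin{lem}\label{decay}
Consider a solution of (\ref{EL}), not necessarily periodic, with $V$ bounded.

\noindent (a) If $|J|\le1$ in $B_R(\xi)$ and $R\ge4$, then $J(\xi)^2\le CR^{-1}E(B_R(\xi))$.

\noindent (b) Suppose that $q=0$, that $|J|\le 1$ outside a bounded set, and that $E(B_R)\le C\log R$ for large $R$. Then $W=d\,\nabla^\perp g+O(\jb\xi^{-4/3})$, where $d=\sum d_j$.
\end{lem}

\Pf (a) Let $\chi$ be a cutoff in the ball. Testing $J''+D^+D^-\sin J=0$ with $\chi^2\sin J$ gives $\|(\chi J)'\|^2\le CR^{-2}E(B_R(\xi))$. Now use $J(\xi)^2\le2\|\chi J\|\,\|(\chi J)'\|$.

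(b) There are finitely many vortices, and $T(J)=O(\jb\xi^{-7/5})$ by (a). The kernel $\nabla^\perp g'$ is $O(\jb\xi^{-2})$ plus a Dirac mass, so $\nabla^\perp g'*T(J)=O(\jb\xi^{-4/3})$. By (\ref{London}), $\LL$ annihilates
$$\nabla^\perp\sigma-\sum d_j\nabla^\perp g(\cdot-\xi_j)-\tfrac1{2\pi}\nabla^\perp g'*T(J).$$
This field is therefore a polynomial. Its squared norm on $B_R$ is $O(\log R)$, so it vanishes. \QED

\section{Minimization at $q=0$}

In a weak field, a minimizer looks near any point like a local minimizer with $q=0$. We now find all of these.

\begin{prop}\label{single}
Let $q=0$.
\begin{enumerate}
\item[(a)] There is a solution $W^0=(V^0,J^0)=\nabla^\perp g+O(\jb\xi^{-4/3})$ for which $\Phi_0^0$ increases from $0$ to $2\pi$ with positive derivative, $\Phi^0_0(0)=\pi$, and $|J_n^0|<\pi/4$ for $n\ne0$.
\item[(b)] There are $c_0,C>0$ such that, for all large $R$ and all curl-free $w$,
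$$\int_{B_R}(1-\cos J^0)\,w_2^2\le(1-c_0)\int_{B_R}|w|^2+C\,w_2(0)^2 .$$
\item[(c)] For every local minimizer, $W$ is zero or a translate of $\pm W^0$.
\end{enumerate}
\end{prop}

We use the strong maximum principle in the following form. Suppose that $z_n\ge0$ and $z_n''=a_nz_n-b_nz_{n+1}-b_{n-1}z_{n-1}$ on a rectangle in $\{n\ge1\}$, with bounded coefficients, $b_0=0$, and $b_n>0$ for $n\ge1$. If some $z_n$ vanishes at an interior point of its interval, then all of them vanish identically.

\medskip\noindent{\it Proof of (a):} \ For $x>0$ and $n\ge1$ we solve
$$\alpha_n''=\sin(\alpha_n-\alpha_{n-1})-\sin(\alpha_{n+1}-\alpha_n),\qquad \alpha_0=-\alpha_1,\quad\alpha_n(0)=\pi/2 .$$
Write the equations as $-\alpha_n''+3\alpha_n=F_n(\alpha)$. On $[0,\pi/2]$ each $F_n$ is nondecreasing in $\alpha_1,\alpha_2,\dots$ Iteration from $\alpha=0$ gives an increasing sequence of functions, nonincreasing in $x$ and nondecreasing in $n$. They stay below the supersolution obtained from the constant $\pi/2$ by subtracting a small multiple of $\sin(x/2)$ from $\alpha_1$ on $[0,2\pi]$. Their limit is a solution with $\alpha_1(\infty)<\pi/2$. Put $\beta_n=\alpha_{n+1}-\alpha_n\ge0$. The numbers $\sin\beta_n(\infty)$, $n\ge0$, are equal and summable, so $\alpha_n(\infty)=0$.

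For $n\ge1$ let $\phi_n^0(x)=\alpha_n(-x)$ if $x\le0$, let $\phi_n^0(x)=\pi-\alpha_n(x)$ if $x\ge0$, and let $\phi^0_{1-n}=-\phi^0_n$. This is a solution, and $(\phi_n^0)'>0$ for $n\ge1$ by the maximum principle. At a positive maximum of $\beta_n$, $n\ge1$, we have
$$2\sin\beta_n\le\sin\beta_{n-1}+\sin\beta_{n+1}\le2\sin\tfrac12(\beta_{n-1}+\beta_{n+1}).$$
Also $\beta_{n-1}+2\beta_n+\beta_{n+1}\le2\alpha_{n+2}<\pi$. Hence $\beta_n<\pi/4$.

On $B_{|\xi|/2}(\xi)$, for large $\xi$, the field $W^0$ is the gradient of a function bounded by $2\pi$. Caccioppoli's inequality bounds the energy of each dyadic annulus, and Lemma~\ref{decay}(b) applies. \QED

\noindent{\it Proof of (b):} \ Let $f(t)=2(1-\cos t)$. Let $\tilde f$ be the convex $C^1$ function which equals $f$ on $[-\frac\pi4,\frac\pi4]$ and is affine outside. Then $\tilde f\le f$ on $[-\pi,\pi]$. Indeed, $f-\tilde f$ is convex on $[\frac\pi4,\frac\pi2]$, concave on $[\frac\pi2,\pi]$, and equals $2+\sqrt2-\frac{3\pi}4\sqrt2>0$ at $\pi$. For $\nabla\zeta\in L^2$ put
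$$I(\zeta)=\int(\zeta')^2+f(J^0+D^+\zeta)-f(J^0)-f'(J^0)D^+\zeta .$$
Define $\tilde I$ in the same way, with $\tilde f$ in place of $f$ in the gaps $n\ne0$. Both functionals are continuous for the seminorm $\|\nabla\zeta\|$, for which compactly supported functions are dense. On such functions they are differences of energies, because $\phi^0$ is a solution. We claim:
\be\label{relax}
\tilde I\ge0,\quad\mbox{and if $\tilde I(\zeta)=0$ and $D^+\zeta(0)=0$, then $\nabla\zeta=0$.}
\ee

Write $\zeta=\zeta^s+\zeta^a$ with $\zeta_n^a=\frac12(\zeta_n-\zeta_{1-n})$. In the gap $n=0$ we have $D^+\zeta^a=D^+\zeta$, so convexity gives $\tilde I(\zeta)\ge\tilde I(\zeta^a)+\|(\zeta^s)'\|^2$. We may therefore assume that $\zeta=\zeta^a$ and work in $n\ge1$.

Let $\phi=\phi^0+\zeta$ minimize $\tilde I$ among perturbations supported in a given rectangle. By truncation we may take $0\le\phi\le\pi$, and these inequalities are strict by the maximum principle. For large $t$ we then have $\phi^0(\cdot-t)<\phi<\phi^0(\cdot+t)$. As $t$ decreases to $0$ the maximum principle excludes a first contact. (The coefficients $b_n$ are positive because $|J_n^0|<\pi/4$.) Hence $\phi=\phi^0$, and $\tilde I\ge0$.

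Suppose that $\tilde I(\zeta)=0$ and $\zeta_1(0)=0$. By convexity, $\tilde I(\max(\zeta,0))+\tilde I(\min(\zeta,0))\le\tilde I(\zeta)$. So $\phi^0+\max(\zeta,0)$ and $\phi^0+\min(\zeta,0)$ are minimizers which touch $\phi^0$ from one side. They equal $\phi^0$, and (\ref{relax}) follows.

The second variation ${\cal Q}(\zeta)=\int(\zeta')^2+\cos J^0\,(D^+\zeta)^2$ is therefore nonnegative. We have ${\cal Q}(\zeta)={\cal Q}(\zeta^s)+{\cal Q}(\zeta^a)$ and ${\cal Q}(\zeta^s)\ge\frac12\|\nabla\zeta^s\|^2$. If ${\cal Q}(\zeta^a)=0$, then $|\zeta^a|$ is also a minimizer in $n\ge1$, and it vanishes if $\zeta_1^a(0)=0$. So (\ref{relax}) holds for ${\cal Q}$ as well.

If (b) fails, there are $R_k\to\infty$ and fields $w^k$, of norm one on $B_{R_k}$, which violate it with $c_0=1/k$ and $C=k$. A subsequence converges weakly to some $\nabla\zeta$ of norm at most one. Since $(w_2^k)'=D^+w^k_1$, the $w_2^k$ converge locally uniformly. As $J^0\to0$ at infinity, we get $\int(1-\cos J^0)(D^+\zeta)^2\ge1$ and $D^+\zeta(0)=0$. Thus ${\cal Q}(\zeta)\le0$ and $\nabla\zeta\ne0$, a contradiction. \QED

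\noindent{\it Proof of (c):} \ Place $\psi_n$ at height $n-\frac12$, and let $\Psi:\RR^2\to{\bf C}$ interpolate linearly across each gap. In each gap $|\nabla\Psi|^2$ has vertical integral at most $\frac12(V_n^2+V_{n+1}^2)+f(J_n)$, and at least one third of this. The zeros of $\Psi$ are the points where $J=\pi$.

\Step1 $E(B_R)\le C\log R$.
Let $a_k$ be the energy in $[-2^k,2^k]^2$. Between this square and the next there is a rectangle, with top and bottom in two of the planes, on whose boundary $\psi$ has total variation $\tau\le C(a_{k+1}-a_k)^{1/2}$. By averaging over the position of the branch cut we find an argument of $\psi$ on this boundary which is bounded by $2\pi$ and has variation at most $C\tau$. Extend it inwards by mollifying at the scale $t$ of the distance to the boundary, and cut it off. The gradient of the extension is $O(1/t)$, and its integral along the curve at depth $t$ is $O(1+\tau)$. We use this phase for $t\ge1$, and join it linearly to $\psi$ at the ends of each plane. By minimality,
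$$a_k\le Ck\big(1+(a_{k+1}-a_k)^{1/2}\big).$$
If $M_k=a_k/k$ ever exceeds a large constant, then $M_{k+1}\ge M_k+cM_k^2/(k+1)$ from then on. Since $\sum1/k$ diverges, $cM_k\ge k+1$ for some $k$, and after that $M_k$ grows doubly exponentially. This contradicts $a_k\le C4^k$.

\Step2 The behavior at infinity.
Let $e(R)=\int_{\partial B_R}|\nabla\Psi|^2$, and call $R$ good if $\int_{R-10}^{R+10}e\le M/R$. For large $M$ there are arbitrarily large good radii, by Step~1. Near a good circle $J^2\le CM/R$, so $\Psi$ has a degree $d(R)$ on it, and $e(R)\ge2\pi d(R)^2/R-C_M/R^2$. Let $d$ be the lower limit of $|d(R)|$ along good radii. It does not increase with $M$, so we may assume that $M$ is much larger than $d^2$.

Near a good circle with $|d(R)|=d$, the phase is $\pm d\arg\xi$ plus a single-valued function with energy $O(1/R)$. We mollify the latter at unit scale and extend its deviation from the mean homogeneously with degree one. We extend $\pm d\arg\xi$ by $d$ simple vortices at mutual distances of order $R$. By minimality, $\int_0^Re\le2\pi d\log R+C_M$ for these radii.

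Let $S$ be the set of radii within distance $10$ of a large radius which is not good, and $S_R=S\cap[1,R]$. Covering $S$ by such intervals gives $\int_{S_R}dt/t\le CM^{-1}\int_{S_R}e+C$. Hence, along a sequence $R\to\infty$,
$$2\pi d^2\log R+\frac12\int_{S_R}e\le2\pi d\log R+C_M .$$
So $d\le1$ and $\int_Se<\infty$. A distant point with $|J|\ge1$ contributes a fixed amount to $\int_Se$, so these points form a bounded set, and Lemma~\ref{decay}(b) applies. If $d=0$, then $\Psi$ has a limit $e_\infty$ at infinity. If $d=1$, then $\arg\Psi$ is strictly monotone on all large circles.

\Step3 $\Psi$ has at most one zero.
For a unit vector $e$ let $\Omega_e=\{\Psi\cdot e>0\}$. This set has no bounded component. Otherwise we reverse the sign of $\psi_n\cdot e$ on such a component. This does not increase any term of $E$, so it produces a different local minimizer which agrees with $\psi$ for large $x$. This contradicts analyticity.

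If $d=0$, it follows that $\Omega_e$ is empty whenever $e\cdot e_\infty<0$, and $\Psi$ is constant. Let $d=1$. Then $\Omega_e$ is connected, because its part outside a large disk is connected. There is a vortex $a$. Suppose that $b\neq a$ is another zero.

No loop in $\Omega_e$ winds around $b$. Indeed, after a small change of $e$, half of the vertical segment through $b$ lies in $\Omega_{-e}$, and this set joins $b$ to infinity.

Near $a$ we have $\Psi=e^{i\vartheta(x)}(\cos\frac\Phi2+2it\sin\frac\Phi2)$, where $t$ is the height above $a$ and $\vartheta$ is continuous. The second factor is a local homeomorphism. So we can choose $a(e)\in\Omega_e$ close to $a$ and continuous in $e$. Let $c(e)$ be the point of a fixed large circle where $\Psi/|\Psi|=e$. The variation of $\arg(\cdot-b)$ along a path in $\Omega_e$ from $a(e)$ to $c(e)$ is a well defined continuous function of $e$. This is impossible, since $c(e)$ winds once around $b$ and $a(e)$ does not.

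\Step4 Conclusion.
After a translation and a change of sign, the only vortex is positive and lies at $0$. Then $W-W^0=\nabla\zeta\in L^2$, with $D^+\zeta(0)=0$. Local minimality and density give $I(\zeta)\le I(0)=0$. Since $|J|\le\pi$ we have $\tilde I(\zeta)\le I(\zeta)$, and (\ref{relax}) gives $W=W^0$. \QED

\section{Reduction to the vortex positions}

From now on $\eps=(q/2\pi)^{1/2}$ and $L=\log(1/\eps)$. All constants, and all terms which are $o(1)$ as $q\to0$, are independent of the period lattice.

\begin{prop}\label{separate}
There is an absolute constant $c_1\in(0,\frac1{10})$ such that the following holds for small $q$, round $\Gamma$, and every $\Gamma$-periodic minimizer. All vortices are positive, and their distances are at least $2c_1/\eps$. If $\xi_j$ is a vortex nearest to $\xi$, then
\be\label{close}
J(\xi)=J^0(\xi-\xi_j)+o(1),\qquad |T(J(\xi))|\le C\min(\jb{\xi-\xi_j},1/\eps)^{-4/3}.
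\ee
Two minimizers with the same vortices coincide.
\end{prop}

\Pf As $q\to0$, any sequence of translates of minimizers has a subsequence along which $V$, $e^{i\Phi}$ and $\Phi'$ converge locally uniformly. The limit is a local minimizer. By Proposition~\ref{single}, the distances between vortices tend to infinity and $J=d_jJ^0(\cdot-\xi_j)+o(1)$.

We may create a vortex pair by adding $B=\nabla^\perp(g_\Gamma(\cdot-a)-g_\Gamma(\cdot-b))$ to $W$. Since $f''\le2$, the energy rises by at most $2\int\nabla^\perp\sigma\cdot B+\|B\|^2$, which equals $4\pi[\sigma(a)-\sigma(b)+g_\Gamma(0)-g_\Gamma(a-b)]$. So (\ref{gGamma}) gives
\be\label{loglip}
|\sigma(a)-\sigma(b)|\le\log\jb{a-b}+C .
\ee
Let $R=\min(|\xi-\xi_j|,1/\eps)$ be large. Testing $\curl W=q$ with $\chi^2(\sigma-\sigma(\xi))$ gives $E(B_{R/4}(\xi))\le C\log^2R$. Lemma~\ref{decay}(a) then yields the bound on $T(J)$.

Suppose that the assertions on the distances and degrees fail along a sequence $q\to0$. There are two cases. In the first, the least distance $R$ between vortices is $o(1/\eps)$, and we put a member $\xi_0$ of a closest pair at the origin. In the second, the distances are at least $R=c/\eps$ for some fixed $c\le1$, and there is a negative vortex $\xi_0=0$. Let $z=d_0(\sigma-\sigma(0))-g+g(0)$. By (\ref{loglip}) and (\ref{London}),
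$$-C\le z\le2\log\jb\xi+C,\qquad-\LL z=2\pi\sum_{j\ne0}d_0d_j\delta_{\xi_j}-d_0q+d_0T(J)' .$$
Let $h\ge0$ be a radial test function of integral one, and let $\chi$ be a cutoff equal to $1$ on a larger disk. The function
$$\zeta(\xi)=\chi(\xi/R)\,[\,g(\xi)+\log R+(h*\log|\cdot|)(\xi/R)\,]$$
satisfies $-\LL\zeta=2\pi\delta_0-2\pi R^{-2}h(\cdot/R)+O(R^{-3})$. Its pairing with $\LL z$ is bounded, by the estimate on $T(J)$. As $z(0)=0$, it follows that $R^{-2}\int h(\cdot/R)z$ is bounded.

So $z(R\,\cdot)$ converges along a subsequence to a distribution $z_\infty\ge-C$ on $\RR^2$. The term $T(J)'$ disappears in the limit, because $\int_{B_{CR}}|T(J)|=O(R^{2/3})$. Thus
$$-\Delta z_\infty=2\pi\sum_{j\neq0} d_0d_j\delta_{y_j}-d_0\lim qR^2 ,$$
where the points $y_j$ are separated. Since $z_\infty$ is bounded below, $d_0d_j=1$ for all $j$. In both cases $z_\infty$ is then a nonconstant superharmonic function on the plane which is bounded below. This is impossible.

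If two minimizers have the same vortices, their difference $w$ is curl-free and $w_2(\xi_j)=0$. The difference of their energies is $\int w_1^2+w_2^2\cos\tilde J$, with $\tilde J$ between the two values of $J$. By (\ref{close}) and Proposition~\ref{single}(b), this is at least $\frac12c_0\|w\|^2$. \QED

Let $X$ be the set of vortices of such a minimizer. Sums over $j$ will run over the $N$ vortices of one period. Sums over $i$, and sums of translates of a function, will run over all of $X$. Let $W^X=\nabla^\perp\sigma^X$ be the periodic field with $\curl W^X=\curl W$. Then $w=W-W^X$ is curl-free, and with $P(t)=f(t)-t^2$ we have
\be\label{split}
E=\|W^X\|^2+\NN,\qquad\NN=\|w\|^2+\int P(J) .
\ee
Put $F=\Theta W^X$ and $\FF=\int F\cdot W^X\ge\|F\|^2$. Then $W^X=F+\sum\nabla^\perp g_\eps(\cdot-\xi_i)$, and
\be\label{ewald}
\|W^X\|^2=\FF+2\pi\sum_{i,j}g_\eps(\xi_i-\xi_j)-qN\int g_\eps .
\ee

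\smallskip

We next describe the candidate lattices. Let $\La_0$ be the triangular lattice of covolume one, $a_0=(2/\sqrt3)^{1/2}$ its least distance, and $\La_0^*$ its dual. Its rotations $R\La_0$ are the {\it perfect} lattices. Let $\BB$ be the set of lattices $\La\subset\RR\times\ZZ$ such that $\eps\La=A\La_0$, where $\det A=1$ and the {\it strain} $\st(\La)=\log\|A\|$ is at most a small absolute constant. The second row of $A$ is $\eps v$ with $v\in\La_0^*$. We call $v$, taken modulo rotation by $\pi/3$, the {\it type} of $\La$. For some rotation $R$,
\be\label{type}
A=\begin{pmatrix}\sqrt{\nu/m}&t\\0&\sqrt{m/\nu}\end{pmatrix}R,\qquad m=\tfrac{\sqrt3}2|v|^2=k^2+kl+l^2 .
\ee
Here $k$, $l$, $k+l$ are the heights of the sides of an elementary triangle. Lattices of one type differ only in the shear $t$. The $\La$-periodic minimizer has exactly one vortex per cell, and $F=0$. We denote its energy by $e(\La)$, and the corresponding value of $\NN$ by $\NN(\La)$.

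The {\it sites} $y_j=\eps\xi_j$ form a $c_1$-separated set $Y$ of density one. Let $Y_j=Y-y_j$. Given a lattice, let $d_j(R)$ be the least $d$ such that every point of $Y_j$ in $B_R$ is within $d$ of the lattice and conversely, or $1$ if that is smaller. Put
$$D_j=\sup_{R\ge3}R^{-5}d_j(R),\qquad \DD=\sum_jD_j^2 .$$
The lattice is chosen as follows. Fix a family $\VV\subset\BB$, possibly empty, with at most one member of each type. A site is {\it locked} to $\La_j\in\VV$ if $d_j(3)<\eps/4$ for the lattice $\eps\La_j$, and then we use this lattice. All heights lie in $\eps\ZZ$, so $\La_j$ is unique. The other sites are {\it free}, and for them we use a perfect lattice which minimizes $D_j$, up to a factor~2. A site is {\it regular} if $d_j(3)\le\frac1{100}$ for some perfect lattice. Locked sites are regular, and irregular sites have $D_j\ge c$.

For $\la$ in the chosen lattice, let $u_j(\la)=y-\la$ if some $y\in Y_j$ is within $c_1/3$ of $\la$, and $u_j(\la)=0$ otherwise. Then $|u_j(\la)|\le C\jb\la^5D_j$. We denote the horizontal component of $u_j(\la)$ by $s_j(\la)$. A {\it site function} is an expression $H(Y_j)=\sum_{y,y'\in Y_j}h(y,y')$, with norm
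$$\|H\|=\max_{|\alpha|\le2}\ \sup\ \jb y^{40}\jb{y'}^{40}|\partial^\alpha h| .$$
Sums over a single point are a special case. We write $\partial_\la H$ for the gradient with respect to the point $\la$.

\begin{lem}\label{sites}
(a) $H(Y_j)=H+\sum_\la\partial_\la H\cdot u_j(\la)+O(\|H\|D_j^2)$, where $H$ and $\partial_\la H$ on the right are evaluated at the chosen lattice. At a locked site, the vertical component of $u_j(\la)$ is $O(\jb\la^{10}D_j^2/\eps)$.

\noindent (b) Let $\La\in\VV$. Suppose that $|a_\la|\le\jb\la^{-20}$ for $\la\in\eps\La$, and that $\sum a_\la\la=0$. Then
$$\Big|\sum_j\sum_\la a_\la s_j(\la)\Big|\le\frac C\eps\sum_jD_j^2,$$
where $j$ runs over the sites locked to $\La$.

\noindent (c) For each $\La\in\VV$ let $h^\La$ be a function on $\RR^2$ or $\RR\times\eps\ZZ$ with $|h^\La|+\eps|\partial_{y_1}h^\La|\le\jb y^{-40}$, whose translates by $\eps\La$ sum to zero. Then, with both sums over all locked sites,
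$$\Big|\sum h^{\La_i}(y-y_i)\Big|^2\le\frac C{\eps^2}\sum D_i^2\jb{y-y_i}^{-4}.$$
\end{lem}

\Pf (a) Apply Taylor's formula to the points in the largest ball $B_R$ with $d_j(R)<c_1/3$. The remaining terms are $O(\|H\|\jb R^{-10})$, and $\jb R^{-5}\le CD_j$. At a locked site, a nonzero vertical displacement is at least $\eps$.

For the other parts we note a fact which will be used again. Let $j$ be locked, and let $R_j\ge 3$ be the supremum of $3$ and the radii with $d_j(R)<\eps/10$. Then
\be\label{radius}
R_j^{-5}\le CD_j/\eps .
\ee
The sites within $R_j-4$ of $y_j$ are locked to $\La_j$, and their displacements are horizontal.

(b) Given $\la,\la'$, let $R=|\la|+|\la'|+5$. If $d_j(R)<\eps/10$, then the site $j'$ near $y_j+\la$ is locked to $\La$, and $s_j(\la+\la')=s_j(\la)+s_{j'}(\la')$. The map $j\mapsto j'$ is injective. A site outside its domain or its range has $d_j(3R)\ge\eps/20$, so its displacements in $B_R$ are $O(R^{10}D_j^2/\eps)$. Hence $\la\mapsto\sum_js_j(\la)$ is additive up to an error $CR^{10}\eps^{-1}\sum D_j^2$. It therefore differs from a linear function of $\la$ by at most $C\jb\la^{11}\eps^{-1}\sum D_j^2$.

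(c) Let $y_j$ be the locked site nearest to $y$. If $|y-y_j|\le2$, comparison with the vanishing lattice sum gives the bound $C(D_j/\eps+R_j^{-5})$. Otherwise $R_j\le C|y-y_j|$, and the sum is at most $C|y-y_j|^{-7}\le CR_j^{-5}|y-y_j|^{-2}$. Now use (\ref{radius}). \QED

The nonlinear term $\NN$ is described by the next lemma, which we prove in section~5.

\begin{lem}\label{reduce}
There is a number $\NN_*$ independent of $\VV$, and there are coefficients $b^\La_\la=O(\eps^2L\jb\la^{-20})$ for $\La\in\VV$, with the following property. For a minimizer as in Proposition~\ref{separate}, put
\begin{align*}
\NN_0&=\sum_{\rm free}\NN_*+\sum_{\rm locked}\Big(\NN(\La_j)+\sum_\la b_\la^{\La_j}s_j(\la)\Big),\\
{\cal Z}&=\eps^{1/2}\DD+\sum_{\rm free}(\eps^2LD_j+\eps^4L^2).
\end{align*}
Then $\NN\ge\NN_0-C{\cal Z}-\frac12\|F\|^2$. If $F=0$, then also $\NN\le\NN_0+C{\cal Z}$. With $\eps$ and $\VV$ unchanged, the same holds for minimizers at any field between $q/2$ and $2q$.
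\end{lem}

\section{Vortex lattices}

Let $\delta(\nu)$ be the distance from $\nu=\sqrt3\pi/q$ to the nearest Loeschian number. The integers $k^2+3l^2$ are Loeschian, and choosing first $k$ and then $l$ as large as possible shows that $\delta(\nu)\le C\nu^{1/4}$.

\begin{thm}\label{main}
There are $q_0,c,C>0$ such that the following holds for $0<q<q_0$.
\begin{enumerate}
\item[(a)] Ground states exist, and up to translation there are finitely many. The vortices of each form a translate of a lattice $\La\in\BB$, and the ground state is $\La$-periodic.
\item[(b)] The Loeschian number $m$ and the shear $t$ of $\La$ in (\ref{type}) satisfy
$$|m-\nu|\le\delta(\nu)+C\log\nu,\qquad\nu^2t^2\le C(\delta(\nu)+\log\nu)\log\nu .$$
\item[(c)] $\EE$ is a concave function of $q^2$. Its derivative jumps at no fewer than $c\,\nu(\log\nu)^{-3/2}$ points of $[q/2,q]$.
\item[(d)] The minimum of $E$ over all configurations on a large rectangle, with no boundary condition, is $\EE(q)$ times the area, up to an error of at most $C(q)$ times the perimeter.
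\end{enumerate}
\end{thm}

\subsection{Minimizing among lattices}

Let $X=\La$ be a nearly triangular lattice with $|\eps\La|$ close to $1$, at the field $2\pi/|\La|$. In (\ref{ewald}), replace $g_\eps$ by $G(\eps\,\cdot)$ in the terms with $i\neq j$. Up to a constant, the result is $2\pi$ times the regular part at the origin of the mean-zero Green function of $\RR^2/\eps\La$. By Kronecker's limit formula (see \cite{SS}) this is
\be\label{kron}
\pi\log|\eps\La|-2\pi\log\big(\sqrt{{\rm Im}\,\tau}\,|\eta_D(\tau)|^2\big)+{\rm const},
\ee
where $\tau$ is the modular parameter of $\La$ and $\eta_D$ is Dedekind's function. The second term has hyperbolic Laplacian $\pi$, and is invariant under the rotation of order three about $e^{i\pi/3}$. The hyperbolic distance from $\tau$ to this point is $2\,\st(\La)$. So the term equals ${\rm const}+\pi\,\st^2+O(\st^3)$.

The sum of $G_2$ over $R\La_0\setminus\{0\}$ does not depend on $R$, since a quartic form which is invariant under rotation by $\pi/3$ is radial. Put
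$$e_*=2\pi g_\eps(0)-q\int g_\eps+2\pi\sum_{\La_0\setminus\{0\}}(G+\eps^2G_2)+\NN_* .$$
We apply Lemma~\ref{reduce} with $\VV$ empty, so that $D_j=O(\st)$. For $\La\in\BB$ we obtain
\be\label{elat}
e(\La)=e_*+\pi\,\st^2+O\big(\st^3+\eps^{1/2}\st^2+\eps^2L\,\st+\eps^4L^2\big).
\ee
By (\ref{type}), $4\,\st^2=\log^2(m/\nu)+t^2+O(\st^3)$. The least strain in $\BB$ is $\st_0=\frac12\min_m|\log(m/\nu)|=O(\eps^{3/2})$. Lemma~\ref{reduce} with $\VV=\{\La\}$ shows that $e$ is continuous under horizontal deformations. Hence $e_{\min}=\min_\BB e$ is attained, and
\be\label{emin}
e_{\min}\le e_*+C\eps^3 .
\ee
We call a lattice which attains it {\it optimal}. By (\ref{elat}), an optimal lattice has strain $O(\eps^{3/2})$, and then
$$\st^2\le\st_0^2+C\eps^2L(\st_0+\eps^2L).$$
So optimal lattices satisfy the estimates in (b).

Now let $\eta=\eps^{5/4}$. For each type with $|\log(m/\nu)|\le\eta$, choose a lattice which minimizes $e$ within that type, and let $\VV$ consist of these. By (\ref{elat}) they have strain at most $\eta$. For a locked site, let $A_j=I+O(\eta)$ be the positive symmetric matrix which maps $\eps\La_j$ onto a perfect lattice. For a free site let $A_j=I$.

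\subsection{The Coulomb energy}

We quote the following result from \cite{OA1}; see also \cite{OA2}.

\begin{thm}\label{OA}
For every $\alpha>0$ there is a real radial Schwartz function $f_\alpha$ on $\RR^2$ with $f_\alpha\le e^{-\alpha|y|^2}$ and $\hat f_\alpha\ge0$, such that $f_\alpha=e^{-\alpha|y|^2}$ on $\La_0\setminus\{0\}$ and $\hat f_\alpha=0$ on $2\pi\La_0^*\setminus\{0\}$.
\end{thm}

This statement contains no strict inequality, and we need coercivity. We obtain it by splitting off two explicit terms. Let
$$Q(y)=\tfrac{\sqrt3}2|y|^2,\qquad U_0=e^{-Q}\,Q^{-2}\sin^2\pi Q .$$
Fix a radial Schwartz function $k_0\ge0$ of integral one, with $\hat k_0$ supported in $B_{1/2}$.

\begin{lem}\label{decomp}
For every small $\gamma>0$ we can choose $\theta$, positive on $[0,\frac12]$, and numbers $\tau>0$ and $\tau'\ge\tau/2$, such that
$$G=G_1+\rho\quad\mbox{for $|y|\ge c_1$},\qquad G_1=U+\tau'k_0*k_0+k_1*k_1 .$$
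Here $U,k_1,\rho$ are real radial Schwartz functions, $U\ge\tau U_0$ vanishes on $\La_0\setminus\{0\}$, and $\hat k_1$ vanishes on $2\pi\La_0^*\setminus\{0\}$. Moreover there is a site function $H_\rho$ with $\|H_\rho\|\le C\gamma\tau$ such that $\partial_\la H_\rho=0$ at all perfect lattices, and
$$\sum_jH_\rho(Y_j)=\sum_{i\ne j}\rho(y_i-y_j)$$
for every periodic $c_1$-separated set $Y$. The constant $C$ is absolute.
\end{lem}

\Pf Errors are measured in the $C^2$ norm with weight $\jb y^{100}$. The Gaussians span a dense subspace of the radial Schwartz functions, since their closed span contains all radial polynomials times $e^{-|y|^2}$. So there is $\mu\in C_c^\infty(0,\infty)$ such that $\int e^{-\alpha|y|^2}\mu(\alpha)\,d\alpha$ is within $\gamma$ of $U_0+k_0*k_0$. Choose $\tau$ with $\tau|\mu(\alpha)|\le1/(2\alpha)$.

Take $\theta(t)=\theta_0(t)e^{-t/4\alpha_0}$, with a fixed cutoff $\theta_0$ equal to $1$ on $[0,\frac12]$. As $\alpha_0\to0$, the difference $G-\int_{\alpha_0}^\infty e^{-\alpha|y|^2}\frac{d\alpha}{2\alpha}$ tends to zero in the Schwartz space. For small $\alpha_0$ it follows that $G-\tau(U_0+k_0*k_0)$ is within $2\gamma\tau$ of a positive mixture of Gaussians. On $|y|\ge c_1/2$ it is therefore within $3\gamma\tau$ of a finite positive combination. By Theorem~\ref{OA}, this combination is $U_1+f_1$, where $U_1\ge0$ and $\hat f_1\ge0$ vanish at the nonzero points of $\La_0$ and $2\pi\La_0^*$ respectively.

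Let $\chi$ be a wide radial cutoff, and let $\Pi(k)=\prod(|k|^2-R^2)$, the product being over the nonzero radii of $2\pi\La_0^*$ in its support. Then $\hat f_1/\Pi^2$ is smooth. Put $\hat k_1=\chi\Pi\,(\hat f_1/\Pi^2+\gamma')^{1/2}$. For $\chi$ wide enough and then $\gamma'>0$ small enough, $k_1*k_1$ is within $\gamma\tau$ of $f_1$. With $U=\tau U_0+U_1$ we get a remainder $\rho=O(\gamma\tau)$, which we cut off near the origin. Poisson's formula gives $\sum_{\La_0}\la\cdot\nabla(k_0*k_0)(\la)=-2$. So we can choose $\tau'=\tau+O(\gamma\tau)$ in such a way that
\be\label{nopressure}
\sum_{\la\in\La_0}\la\cdot\nabla\rho(\la)=0 .
\ee

Join $0$ to $\la$ by a strip of elementary triangles. Such a strip is infinitesimally rigid. So for any displacement $u$, the quantity $\la\cdot(u(\la)-u(0))$ is a combination of the linearized stretches of its edges, with coefficients $O(|\la|^2)$. Since $\rho$ is radial, it follows that
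$$\sum_\la\nabla\rho(\la)\cdot(u(\la)-u(0))=\sum_{\la,e}c(\la,e)\,\frac e{|e|}\cdot(u(\la+e)-u(\la)),$$
where $e$ runs over the six shortest vectors and $|c(\la,e)|\le C\gamma\tau\jb\la^{-90}$. By averaging we make $c$ invariant under rotation by $\pi/3$. Taking $u(\la)=\la$ and using (\ref{nopressure}), we find $\sum_\la c(\la,e)=0$ for each $e$.

Using bump functions, extend $c$ to a smooth function on $\RR^2\times\RR^2$ which is invariant under simultaneous rotation of both variables and is supported where $\big||e|-a_0\big|<\frac1{10}$. Put $h(y,e)=c(y,e)(|e|-a_0)$ and
$$H_\rho(Y_j)=\sum_y\rho(y)-\sum_{y,y'}h(y,y'-y)+\sum_{y,y'}h(-y,y') .$$
The last two sums cancel after summation over $j$. At a perfect lattice the first variations of the first two sums cancel, and that of the third vanishes because $\sum_\la c(\la,e)=0$. \QED

\begin{lem}\label{rigid}
Free sites satisfy $D_j\ge c\eta$. Moreover $\DD\le C\SSS_0$ with an absolute constant $C$, where
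$$\SSS_0=\sum_{i\ne j}U_0(A_j(y_i-y_j))+\Big\|\sum k_0(A_i(\cdot-y_i))-1\Big\|^2_{L^2(\RR^2/\eps\Gamma)} .$$
\end{lem}

\Pf Suppose that $d_j(3)\le c\eta$ for $R\La_0$, with $c$ small. The heights of two adjacent neighbors of $y_j$ define $v\in\La_0^*$, and $\eps v$ is within $Cc\eta$ of the second row of $R$. So $\VV$ contains a lattice of type $v$, and its matrix $A$ is within $C\eta$ of $R$. Since $\eta=o(\eps)$, the site is locked. This proves the first claim.

We next count the irregular sites. Suppose that a separated set $Y'\ni0$ satisfies $U_0(y-y')=0$ for all pairs of distinct points, and $\sum_{Y'}k_0(\cdot-y)\equiv1$. By polarization $Q$ is integer-valued on the group generated by $Y'$, which is therefore a lattice. The discriminant of $Q$ on it has modulus at least $3$. So its covolume is at least $1$, with equality only if it is perfect. Since $k_0\ge0$, the second condition shows that the covolume is $1$ and that $Y'$ is the whole lattice. By compactness, and since $A_i=I+o(1)$, each irregular site contributes a fixed amount to $\SSS_0$ within a fixed distance of itself.

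Let $t_j=1$ for an irregular site. For a regular site let $t_j$ be the largest value of $\big||A_j(y_i-y_j)|-a_0\big|$ over its six neighbors. The zero of $U_0$ at $|y|=a_0$ is nondegenerate, so $\sum t_j^2\le C\SSS_0$.

It remains to prove that $d_j(R)\le CR^2t$, where $t$ is the largest $t_i$ within distance $R+10$ of $y_j$. (At a free site we may use a perfect lattice fitted to its neighbors.) Indeed, this gives $D_j^2\le C\sum_i\jb{y_i-y_j}^{-6}t_i^2$. We may assume that $R^2t$ is small. The sites in the ball then form a triangulation by nearly equilateral triangles. If the edges have lengths $a_0+O(t)$, we can rebuild it one triangle at a time, and it lies within $CR^2t$ of a perfect lattice.

If $t\ge\eta$ the edges do have such lengths. When $j$ is locked, the heights of its neighbors are exactly those of $\eps\La_j$. This fixes the orientation of the perfect lattice up to $O(t)$, and the claim follows.

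If $t<\eta$, the same argument shows that the locked sites within $R+4$ of $y_j$ have $d_i(6)\le C\eta<\eps/10$. Their neighbors are then locked to the same lattice. So in this ball either all sites are free, or all are locked to $\La_j$. In both cases the edges of $A_jY$ have lengths $a_0+O(t)$, and we conclude as before. \QED

\subsection{Minimizing among all configurations}

We now prove (a), which also completes the proof of (b). Consider a minimizer for a round $\Gamma$. The number $\gamma$ in Lemma~\ref{decomp} will be fixed at the end. The constants which multiply $\tau$ below are absolute, while the others may depend on $\gamma$.

\Step1 The positive terms.
Let $k$ be $k_0$ or $k_1$, and $k^j=k\circ A_j$. As $\det A_j=1$, we have $k^j*k^j=(k*k)\circ A_j$. The torus has area $N$, so expanding the square gives
$$
\sum_{i,j}(k^j*k^j)(y_i-y_j)=N\hat k(0)^2+\Big\|\sum k^i(\cdot-y_i)-\hat k(0)\Big\|^2+\frac12\sum_{i,j}(k^i-k^j)^{*2}(y_i-y_j).
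$$
The terms of the last sum are $O(\eta^2\jb{y_i-y_j}^{-40})$, and they vanish when $A_i=A_j$. By (\ref{radius}) this sum is $O(\eta^2\eps^{-2}\DD)=o(1)\DD$. By Poisson's formula, $\hat k(0)^2=\sum_{\La_0}k*k$. Hence
\be\label{squares}
\sum_{i\ne j}G_1(A_j(y_i-y_j))=N\sum_{\La_0\setminus\{0\}}G_1+\SSS+o(1)\DD .
\ee
Here $\SSS$ consists of $\sum_{i\ne j}U(A_j(y_i-y_j))$ and the two squares, the one for $k_0$ having weight $\tau'$. By Lemma~\ref{rigid}, $\SSS\ge\frac\tau2\SSS_0\ge c\tau\DD$.

\Step2 The other terms.
What remains of the pair sum in (\ref{ewald}) is the sum over $j$ of $H_\rho(Y_j)$ and of the two expressions
$$\sum_{i\neq j}(G_1-G_1\circ A_j)(y_i-y_j),\qquad\sum_{i\ne j}\big[g_\eps(\xi_i-\xi_j)-G(y_i-y_j)\big].$$
The first is a site function of norm $O(\eta)$, and vanishes at free sites. The second is a site function of norm $O(\eps^2)$ plus the remainder of Lemma~\ref{green}. At a locked site we expand this remainder in the horizontal displacements; a nonzero vertical displacement $u$ changes it by $O(\eps^4)=O(\eps^2|u|^2)$. The gradient of $H_\rho$ vanishes at perfect lattices, so it is $O(\eta\jb\la^{-20})$ at $\eps\La_j$.

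We expand all three terms by Lemma~\ref{sites}(a), and combine the result with (\ref{split}), (\ref{ewald}), (\ref{squares}) and Lemma~\ref{reduce}. Since $D_j\ge c\eta$ at free sites, ${\cal Z}=o(1)\DD$. We obtain
\be\label{master}
E\ge\tfrac12\FF+2\pi\SSS+\sum_{\rm free}e_*+\sum_{\rm locked}\Big(e(\La_j)+\sum_\la a_\la^{\La_j}s_j(\la)\Big)-(C\gamma\tau+o(1))\DD ,
\ee
with coefficients $a_\la^\La=O(\eta\jb\la^{-20})$. When $F=0$ this is an equality up to $O(\DD)$.

\Step3 The linear terms.
Apply the last statement to the lattice obtained from $\La\in\VV$ by the shear $s(\la)=t\la_2$, and let $t\to0$. Then $\SSS$ and $\DD$ are $O(t^2)$. Since $\La$ minimizes $e$ within its type, $\sum a_\la^\La\la_2=0$. Thus
$$\sum_\la a_\la^\La\la=(p_\La,0),\qquad p_\La=O(\eta).$$
The pressure $p_\La$ need not vanish, and we control its effect with $\FF$. Let $H(Y_j)=\sum_y(k_0*k_0)(y)-1$. On lattices near $\eps\La$ this equals the density minus one. So $H(\eps\La)=0$, and the horizontal components $h_\la$ of $\partial_\la H$ satisfy $\sum h_\la\la=(-1,0)$. We apply Lemma~\ref{sites}(b) to $a_\la^\La+p_\La h_\la$, and Lemma~\ref{sites}(a) to $H$. The linear terms in (\ref{master}) then add up to $-Z+O(\eta/\eps)\DD$, where
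$$Z=\sum_{\rm locked}p_{\La_j}H(Y_j)=\int\Big(\sum k_0(\cdot-y_i)-1\Big)\Big(\sum_{\rm locked}p_{\La_i}k_0(\cdot-y_i)\Big).$$
Since $\theta\ge c$ on $[0,\frac12]$ and $\ell(k)\le|k|^2$, a comparison of Fourier series shows that the first factor has $\dot H^{-1}$ norm at most $C\FF^{1/2}$. By Lemma~\ref{sites}(c), the gradient of the second has norm at most $C(\eta/\eps)\DD^{1/2}$. Hence $|Z|=o(1)(\FF+\DD)$.

\Step4 Conclusion.
At a free site, $e_*\ge e_{\min}-C\eps^3\ge e_{\min}-o(1)D_j^2$ by (\ref{emin}). We fix $\gamma$ small, and then take $q$ small. We arrive at
\be\label{final}
E\ge Ne_{\min}+\tfrac14\FF+c\tau\DD+\sum_{\rm locked}\big(e(\La_j)-e_{\min}\big).
\ee
Every periodic configuration is periodic under a round lattice. So $\EE(q)=qe_{\min}/2\pi$, and the optimal lattices give ground states. Conversely, a ground state is a minimizer for a round lattice, and (\ref{final}) gives $\DD=0$. Its vortices therefore form a translate of an optimal member of the finite set $\VV$. By the last assertion of Proposition~\ref{separate}, it is the corresponding lattice solution. This proves (a) and (b).

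For (d), the restriction of a ground state gives the upper bound. For the lower bound, shorten the rectangle until its width lies in $(2\pi/q)\ZZ$. Modify the configuration in a boundary layer of unit width so that $\psi=1$ on the boundary, and repeat it periodically. The modification costs a bounded energy per unit length of the boundary. \QED

\subsection{First-order transitions}

It remains to prove (c). The substitution $(V,\Phi)\mapsto(tV(tx),\Phi(tx))$ changes $q$ into $tq$. It multiplies the mean of $V^2$ by $t^2$ and preserves the mean of $f(\Phi)$. So $\EE$ is an infimum of affine functions of $q^2$, and is concave in $q^2$. In particular $e_{\min}$, which we now regard as a function of $z=\log\nu$, is continuous and has one-sided derivatives.

Let $\La\in\BB$ have strain $o(1)$, and let $\La'$ be its image under $(x,n)\mapsto(e^{h}x+tn,n)$. This lattice belongs to the parameter $z+h$. We use (\ref{ewald}), (\ref{kron}), and Lemma~\ref{reduce} with $\VV=\{\La\}$. Since $(h,t)$ are local coordinates for the modular parameter, we find for small $h,t$ that
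\be\label{branch}
c(h^2+t^2)\le e(\La')-e(\La)-\beta h-\beta't\le C(h^2+t^2),
\ee
where $\beta=\pi+O(\st(\La)+\eps^2L)$. If $\La$ is optimal, then $\beta'=0$. If in addition $e_{\min}$ is differentiable at $z$, the upper bound shows that $\beta=e_{\min}'(z)$.

As $h\to0$, any sequence of optimal lattices for $z+h$ has a subsequence which converges to some $\La$. Heights are integers, so its members are eventually of the form $\La'$, and $\La$ is optimal by continuity. At a point of differentiability we therefore have
$$e_{\min}(z+h)\ge e_{\min}(z)+e_{\min}'(z)h+ch^2\quad\mbox{for all small $h$.}$$

Suppose that $e_{\min}$ is differentiable for $\nu_1\le\nu\le\nu_2$, where $\nu_1<\nu_2\le2\nu_1$ are large Loeschian numbers. Then $e_{\min}-cz^2$ has a local supporting line at each point, so it is convex. Hence $e_{\min}'$ increases by at least $2c\log(\nu_2/\nu_1)$. At both endpoints $\delta=0$, so $e_{\min}'=\pi+O(\nu_1^{-1}\log\nu_1)$ there, by (b). It follows that $\nu_2-\nu_1\le C\log\nu_1$.

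Thus the derivative jumps between any two Loeschian numbers in $[\nu,2\nu]$ which are more than $C\log\nu$ apart. By the theorem of Bernays \cite{Be}, the number of Loeschian integers below $\nu$ is asymptotic to a positive multiple of $\nu/\sqrt{\log\nu}$. So $[\nu,2\nu]$ contains at least $c\,\nu(\log\nu)^{-3/2}$ disjoint intervals of this kind. This completes the proof of Theorem~\ref{main}. \QED

\section{The nonlinear correction}

In this section we prove Lemma~\ref{reduce}. We cut the lattice solutions into compactly supported pieces and attach one piece to each vortex. The field enters only through Proposition~\ref{separate}, which accounts for the last sentence of the lemma. Fix some $\La_*\in\BB$, and put $\La_j=\La_*$ at the free sites. By {\it away from the cores} we mean at distance at least $c/\eps$ from the vortices in question.

\Step1 The lattice solutions.
Consider the minimizer for $\La\in\BB$ with a vortex at $0$. Its phase difference $J^\La$ is odd, by uniqueness and the symmetry $\Phi(\xi)\mapsto-\Phi(-\xi)$. So $w$ has mean zero, and $w=\nabla\omega$ with $\omega$ periodic. Put $T^\La=T(J^\La)$ and $\beta=\sigma-g_\La$. With a suitable choice of additive constants, (\ref{EL}) gives
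\be\label{cell}
\nabla\omega=\nabla^\perp\beta+(0,T^\La),\qquad2\pi\beta=g_\La'*T^\La,\qquad2\pi\omega=-D^-g_\La*T^\La .
\ee
We work in the Voronoi cell of $0$. By Lemma~\ref{green}, the derivatives and differences of $g_\La$ of order $i=1,2,3$ are $O(|\xi|^{-i})$ for $|\xi|\ge C$. Those of order at most two are bounded, apart from a Dirac mass. From (\ref{close}) we get $\nabla^\perp\beta=O(\jb\xi^{-1})$, and hence $J^\La=O(\jb\xi^{-1})$ and $T^\La=O(\jb\xi^{-3})$. We insert this into (\ref{cell}) again. Since $T^\La$ is odd, we may subtract the value at $\xi$ from the kernel when integrating over $B_{|\xi|/2}$. This gives
\be\label{cellbound}
|\omega|+|\beta|\le CL\jb\xi^{-2},\qquad|\nabla\omega|+|\nabla^\perp\beta|\le CL\jb\xi^{-3}.
\ee
We also have $w_1'=D^-(T^\La-w_2)$ and $w_2'=D^+w_1$. Away from the cores $(T^\La)'=O(\eps^3)$, so the first two $x$-derivatives of $\nabla\omega$ are $O(\eps^3L)$ there.

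\Step2 An approximate solution.
Fix a smooth radial $\varphi\ge0$, positive on $B_{0.7}$ and supported in $B_{0.8}$. Let $\chi^\La(\xi)=\varphi(\eps\xi)/\sum_{\la\in\eps\La}\varphi(\eps\xi-\la)$. This function is even, equals $1$ for $|\eps\xi|\le0.2$, and its translates by $\La$ sum to one. We write $(\chi\omega)_i$ for the function $\chi^\La\omega$ belonging to $\La=\La_i$, translated to $\xi_i$, and similarly for $\beta$ and $T$. Put
$$w^a=\sum\nabla(\chi\omega)_i,\qquad J^a=\sum g_\eps'(\cdot-\xi_i)+w_2^a,\qquad\NN^a=\|w^a\|^2+\int P(J^a).$$
If $F=0$, then $W^X+w^a$ is a competitor, and so $\NN\le\NN^a$.

When we discuss a site $j$ we take $\xi_j=0$. On its Voronoi cell,
\be\label{Ja}
|J^a-J^{\La_j}|\le
\begin{cases}C\eps D_j&\mbox{if $j$ is locked,}\\
C(\eps D_j+\eps^2\jb\xi)&\mbox{if $j$ is free and $|\eps\xi|\le c_1/2$,}\end{cases}
\ee
and $|J^a|\le C\eps\jb{\eps\xi}^{-10}$ away from the core. To see this at a locked site, we compare the two sums term by term. The terms $g_\eps'$ differ by $O(\eps D_j)$ in total. The terms $D^+(\chi\omega)_i$ differ by $O(\eps^3L\cdot D_j/\eps)$, since $D_j\ge c\eps$ if a neighbor has the wrong height or is not locked to $\La_j$. At a free site, the terms $g_\eps'$ with $i\ne j$ have Lipschitz constant $O(\eps^2)$, in $J^a$ as in $J^{\La_*}$. Their sum at the origin vanishes for $\La_*$. For $X$ it is $O(\eps D_j+\eps^3)$, because perfect lattices are symmetric. The terms $D^+(\chi\omega)_i$ with $i\neq j$ are $O(\eps^3L)$.

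\Step3 The residual.
Let $\tilde\Theta=\tilde\theta(-\LL/\eps^2)$, where $\tilde\theta=1$ on $[0,1]$ and $\tilde\theta=0$ on $[2,\infty)$. Let
$${\cal R}=w^a-(0,T(J^a))-\nabla^\perp\sum(\chi\beta)_i .$$
We claim that
\be\label{resid}
\|{\cal R}\|^2+\|\tilde\Theta T(J^a)\|^2+\sum_j|J-J^a|^2(\xi_j)\le C\eps^2L^2\DD+C\sum_{\rm free}\eps^4L^2\le C{\cal Z}.
\ee
The bound on the last sum follows from (\ref{Ja}), since $J$ and $J^{\La_j}$ have the same one-sided limits at the vortex.

Next consider $T(J^a)-\sum(\chi T)_i$. Use (\ref{Ja}), the bound $|T'(t)|\le t^2$, and the same comparison term by term. The norm of this difference is $O(\eps D_j)$ on the cell of a locked site, and $O(\eps D_j+\eps^2L)$ on the cell of a free site. So we may replace $T(J^a)$ by $\sum(\chi T)_i$ in (\ref{resid}).

The two fields then become sums of translates of
$$\nabla(\chi\omega)-(0,\chi T^\La)-\nabla^\perp(\chi\beta)\qquad\mbox{and}\qquad\tilde\Theta(\chi T^\La).$$
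Both functions, and their $x$-derivatives, are $O(\eps^3L\jb{\eps\xi}^{-40})$. For the first this follows from (\ref{cell}) and (\ref{cellbound}). For the second it holds because $\chi T^\La$ is odd and $\int|\xi||\chi T^\La|\le CL$. The translates of each by $\La$ sum to zero. Lemma~\ref{sites}(c) bounds the squared norm of the contribution of the locked sites by $C\eps^2L^2\DD$, and each free site adds $O(\eps^4L^2)$. This proves (\ref{resid}).

\Step4 The lower bound.
Write $w=w^a+\tilde w$, so that $J-J^a=F_2+\tilde w_2$. We have $P'=-2T$ and $P''=-2(1-\cos)$, and $\tilde w$ is orthogonal to every periodic field $\nabla^\perp\sigma$. Taylor's formula gives
$$\NN=\NN^a+2\int{\cal R}\cdot\tilde w-2\int F_2\,\tilde\Theta T(J^a)+\|\tilde w\|^2-\int(1-\cos\tilde J)(F_2+\tilde w_2)^2,$$
with $\tilde J$ between $J$ and $J^a$. By (\ref{close}) and (\ref{Ja}), $\tilde J=J^0(\cdot-\xi_j)+o(1)$ on each Voronoi cell.

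The frequencies of $F$ are $O(\eps)$. So the suprema of $|F|^2$ over the disjoint balls $B_{c_1/2\eps}(\xi_j)$ add up to at most $C\eps^2\|F\|^2$. The integral of $1-\cos J^0$ over such a ball is $O(L)$. We apply Proposition~\ref{single}(b) to $\tilde w$ in each ball. The last integral in the formula for $\NN$ is then at most
$$(1-\tfrac12c_0)\|\tilde w\|^2+C\sum_j|J-J^a|^2(\xi_j)+o(1)\|F\|^2 .$$
With (\ref{resid}) and Young's inequality we obtain $\NN\ge\NN^a-C{\cal Z}-\frac12\|F\|^2$.

\Step5 The energy of the approximate solution.
It remains to show that $\NN^a=\NN_0+O({\cal Z})$. For a regular site let $\chi_j=\varphi(\eps\xi-y_j)/\sum_i\varphi(\eps\xi-y_i)$. For an irregular site let $\chi_j$ be the indicator function of $B_{c_1/2\eps}(\xi_j)$. Put
$$\NN_j=\int\nabla(\chi\omega)_j\cdot w^a+\int\chi_jP(J^a).$$
The function $1-\sum\chi_i$ is supported away from the cores, at points whose nearest site is within distance $2$ of an irregular one. Hence $\NN^a-\sum\NN_j=O(\eps^2\DD)$.

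We shall use repeatedly that $P'(J^\La)=O(\jb\xi^{-3})$ is odd. For a function $h$ on the support of $\chi^\La$, this gives
\be\label{odd}
\Big|\int\chi^\La P'(J^\La)h\Big|\le C\min\big(\sup|h|,\ L\,{\rm Lip}\,h\big).
\ee
If $h$ is supported away from the core, the integral is also $O(\eps\sup|h|)$. When $h=O(\eps)$, the second-order remainder in $\int\chi^\La P(J^\La+h)$ is $O(L\sup|h|^2)$.

\smallskip

{\it Locked sites.} If $Y_j=\eps\La_j$, then $\NN_j=\NN(\La_j)$. In general, three things change.

First, $\sum_{i\ne j}g_\eps'(\cdot-\xi_i)$ changes by a term which is linear in the $u_j(\la)$, plus $O(\eps D_j^2)$. The coefficients of the linear term have size $O(\eps\jb\la^{-40})$ and Lipschitz constant $O(\eps^2\jb\la^{-40})$. By (\ref{odd}), this contributes a linear term with coefficients $O(\eps^2L\jb\la^{-40})$ and an error $O(\eps D_j^2)$.

Second, the pieces $\nabla(\chi\omega)_i$ of the six neighbors move. On the support of $\chi_j$ this happens away from the cores. By Step~1, the change is linear in the $s_j(\la)$ with coefficients $O(\eps^2L)$, up to an error $O(\eps LD_j^2)$. The error also covers a neighbor which has the wrong height or is not locked to $\La_j$. The effect on $\NN_j$ is smaller by a factor $O(\eps L)$.

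Third, $\chi_j$ depends smoothly on the neighbors. It varies only where $P(J^a)=O(\eps^4)$, so its linear and quadratic contributions have coefficients $O(\eps^2)$.

Products of two of these changes contribute $O(\eps D_j^2)$. By Lemma~\ref{sites}(a), the vertical parts of the linear terms are $O(\eps LD_j^2)$. Altogether,
$$\NN_j=\NN(\La_j)+\sum_\la b_\la^{\La_j}s_j(\la)+O(\eps LD_j^2),$$
with coefficients as in the lemma.

\smallskip

{\it Regular free sites.} Let $\La_\alpha$ be the perfect lattice chosen at $j$, where $\alpha$ is its angle of rotation. Define
$$S_\alpha=\sum_{\la\in\La_\alpha}G(\cdot-\la),\qquad\chi_\alpha=\frac{\varphi}{\sum_{\la\in\La_\alpha}\varphi(\cdot-\la)},$$
and, with $\chi\omega$ taken from $\La_*$,
$$J_\alpha=g_\eps'+D^+(\chi\omega)+\eps\,\partial_1(S_\alpha-G)(\eps\xi),\qquad\Pi(\alpha)=\|\nabla(\chi\omega)\|^2+\int\chi_\alpha(\eps\xi)P(J_\alpha).$$
On the support of $\chi_j$, the difference $J^a-J_\alpha$ is the sum of two terms. One has size $O(\eps D_j+\eps^3)$ and Lipschitz constant $O(\eps^2D_j+\eps^4)$. The other is $O(\eps^3L)$ and is supported away from the core. The function $J_\alpha=O(\jb\xi^{-1})$ is odd for $|\eps\xi|\le0.1$, so the argument for (\ref{odd}) applies to it. The overlaps of different pieces $\nabla(\chi\omega)_i$ contribute $O(\eps^4L^2)$, and the change of cutoff contributes $O(\eps^2D_j)$. Hence
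$$\NN_j=\Pi(\alpha)+O(\eps^2LD_j+\eps^4L^2).$$

We show that $\Pi$ hardly depends on $\alpha$. The function $S_\alpha-G$ is smooth near $0$ and invariant under rotation by $\pi/3$, so its Taylor polynomial of degree five is radial. Thus $\partial_\alpha J_\alpha=O(\eps|\eps\xi|^5)$. For $|\xi|\ge C$ we have $J_\alpha=\eps\,\partial_1S_\alpha(\eps\xi)+O(L|\xi|^{-3})$. Since $P(t)=-t^4/12+O(t^6)$,
$$\Pi'(\alpha)=-\frac{\eps^4}{12}\int\Xi(\eps\xi)+O(\eps^4L),\qquad\Xi=\partial_\alpha\big[\chi_\alpha(\partial_1S_\alpha)^4\big].$$
The function $\Xi$ has compact support and bounded second derivatives. So the sum over $n$ may be replaced by an integral, with an error $O(\eps^4)$ in $\Pi'$. By the sixfold symmetry, for every $R>0$,
$$\int_{|y|>R}\chi_\alpha(\partial_1S_\alpha)^4dy=\frac38\int_{|y|>R}\chi_\alpha|\nabla S_\alpha|^4dy ,$$
and the right side does not depend on $\alpha$. Hence $\int_{\RR^2}\Xi=0$ and $\Pi'=O(\eps^4L)$. We take $\NN_*=\Pi(0)$.

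\smallskip

{\it Irregular sites.} Both $\NN_j$ and $\NN_*$ are within $O(\eps)$ of
$$\|\nabla(\chi\omega)\|^2+\int_{B_{c_1/2\eps}}P(J^{\La_*}).$$
Since $D_j\ge c$, this gives $\NN_j=\NN_*+O(\eps D_j^2)$.

Summing the three cases, we find $\NN^a=\NN_0+O({\cal Z})$, and Lemma~\ref{reduce} is proved. \QED

\end{document}
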